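# A short dyadic proof of the Li–Liu compactness criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Liu proved two compactness criteria of Aubin–Lions type for weak Caputo derivatives in Banach spaces. We prove both, starting from the definition, by summing a geometric series. One hypothesis bounds the differences of successive dyadic time averages in $L^\infty$, and the other bounds them in $L^1$. The proof needs neither the $L^r$–$L^p$ translation estimate of Li and Liu nor a compactness theorem for function spaces. It also shows that the restriction $r>p/(1+p\gamma)$ in their first criterion is unnecessary.

## 1. Statements

Fix $0<T<\infty$ and $0<\gamma<1$. Let $M\hookrightarrow B\hookrightarrow Y$ be Banach spaces, with the first embedding compact and the second continuous. Write $L^p(X)=L^p((0,T);X)$. For $\beta>0$, put $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ for $t>0$ and $g_\beta(t)=0$ for $t\le0$.

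As in [LL, Definition 2.9], a function $f\in L^1(Y)$ is the *weak Caputo derivative* $D_c^\gamma u$ of $u\in L^1(Y)$, with initial value $u_0\in Y$, if
$$
\int_0^T f\varphi\,dt=\int_0^T(u-u_0)\,\widetilde D\varphi\,dt,
\qquad
\widetilde D\varphi(t):=-\int_0^\infty g_{1-\gamma}(s)\,\varphi'(t+s)\,ds,
\tag{1}
$$
for every $\varphi\in C_c^\infty(-\infty,T)$. Test functions are extended by zero. Throughout, $u_0$ may depend on $u$, and no bound on it is assumed.

For $u\in L^1_{\rm loc}((0,T);M)$ set
$$
[u]_p=\sup_{0<t<T}\Big(\int_0^t(t-s)^{\gamma-1}\|u(s)\|_M^p\,ds\Big)^{1/p}.
$$
Let $1\le p<\infty$ and $W\subset L^1_{\rm loc}((0,T);M)$. The main results of Li and Liu are the following.

**Theorem A** ([LL, Theorem 4.1]). *Suppose that $[u]_p$ and $\|D_c^\gamma u\|_{L^r(Y)}$ are bounded on $W$, where $1\le r<\infty$ and $r>p/(1+p\gamma)$. Then $W$ is relatively compact in $L^p(B)$.*

**Theorem B** ([LL, Theorem 4.2]). *Suppose that $[u]_{r_1}$, $\|u\|_{L^{p_1}(B)}$ and $\|D_c^\gamma u\|_{L^{r_2}(Y)}$ are bounded on $W$, where $1\le r_1,r_2<\infty$ and $p<p_1\le\infty$. Then $W$ is relatively compact in $L^p(B)$.*

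We prove a single stronger statement.

**Theorem 1.** *Suppose that $[u]_p$ and $\|D_c^\gamma u\|_{L^1(Y)}$ are bounded on $W$. Then $W$ is relatively compact in $L^p(B)$.*

## 2. Previous proofs and what is new

The proof in [LL] has three parts.

1. The formula $u=u_0+g_\gamma*D_c^\gamma u$ is obtained from a convolution group of distributions and mollification (Lemma 2.14 and Proposition 2.15).
2. Time translates are estimated in $L^p(Y)$ by $\|D_c^\gamma u\|_{L^r(Y)}$. This uses a splitting of the kernel, a three-factor Hölder inequality and two ranges of exponents (Proposition 3.4).
3. Simon's compactness results [S, Theorem 5 and Lemma 3] are applied.

The simplest later treatment I know is by Wittbold, Wolejko and Zacher [WWZ, Theorem 3.2]. They handle part 2 by Young's convolution inequality and continuity of translation, and then apply Simon's theorem. They allow general kernels, but work in Hilbert spaces with $r=p$ and a fixed initial value. Their method extends to Theorem A if one uses Young's inequality with three different exponents.

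For part 3, Hanche-Olsen and Holden [HH] give a simple self-contained proof of a generalization of Simon's theorem. It goes through a vector-valued Kolmogorov–Riesz theorem and a separate argument at the ends of the time interval.

**The new point.** The route just described uses the bound on $[u]_p$ only to bound $u$ in $L^p(M)$. All the gain of integrability from $r$ to $p$ must then come from the fractional integral. But $[u]_p$ also bounds the average of $u$ on every interval of length $h$ by $Ch^{-\gamma/p}$. Keeping this information has three effects.

- Part 2 is needed only in $L^1$, where it is a single application of Fubini's theorem.
- The estimate obtained is already a uniform approximation of $W$ by step functions. No theorem of Simon, Kolmogorov–Riesz or Arzelà–Ascoli type is needed, and the endpoints require no separate argument.
- There is no condition on exponents and no case distinction. Theorem B becomes a corollary.

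Part 1 is replaced by one choice of test function. Theorem 1 adds the range $1\le r\le p/(1+p\gamma)$ to Theorem A, which to my knowledge is new. Section 4 shows that the earlier route cannot reach this range.

**Credit for the tools.** Proving total boundedness by averaging over cells is classical; see [HH]. Inequality (7) below is the Ehrling–Lions inequality. Interpolating dyadic blocks between a smoothness bound and a supremum bound is an idea from the theory of refined Sobolev inequalities [GMO]; see [V] for versions with Morrey norms. Morrey bounds in time also appear in [SS], for first-order derivatives, where compactness is deduced from the classical Aubin–Lions–Simon theorem. None of these results is assumed below.

## 3. The proof

**Proof of Theorem 1.** Divide $(0,T)$ into $2^n$ intervals of length $h_n=2^{-n}T$. Let $E_nu$ be the step function equal on each interval to the average of $u$ there. For $n\ge1$ put
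$$
d_n=E_nu-E_{n-1}u .
$$
Constants $C$ are independent of $n$ and of $u\in W$.

**Step 1. The $L^\infty$ bound.** On an interval $I=(b-h,b)\subset(0,T)$ we have $(b-s)^{\gamma-1}\ge h^{\gamma-1}$. Hence
$$
\frac1h\int_I\|u\|_M^p\,ds\le h^{-\gamma}[u]_p^p
$$
(for $b=T$, pass to the limit). With Jensen's inequality this gives
$$
\|E_nu\|_{L^p(M)}\le\|u\|_{L^p(M)}\le C,
\qquad
\|E_nu\|_{L^\infty(M)}\le Ch_n^{-\gamma/p}.
\tag{2}
$$
In particular,
$$
\|d_n\|_{L^\infty(Y)}\le Ch_n^{-\gamma/p}.
\tag{3}
$$

**Step 2. The $L^1$ bound.** Let $f=D_c^\gamma u$, extended by zero. Given $\psi\in C_c^\infty(0,T)$, take
$$
\varphi(t)=\int_0^\infty g_\gamma(s)\,\psi(t+s)\,ds
$$
in (1). This is allowed: $\varphi$ is smooth and vanishes near $T$, and a cutoff on the negative axis does not affect (1). Euler's beta integral gives $g_{1-\gamma}*g_\gamma=1$ on $(0,\infty)$, so
$$
\widetilde D\varphi(t)=-\int_0^\infty\psi'(t+s)\,ds=\psi(t)\qquad(t\ge0).
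$$
Thus $\int(u-u_0)\psi=\int f\varphi=\int(g_\gamma*f)\psi$ for every $\psi$. That is,
$$
u=u_0+g_\gamma*f\quad\text{a.e. on }(0,T).
\tag{4}
$$

Now write $h=h_n$. Each interval of generation $n-1$ has two halves $I$ and $I+h$, on which $d_n$ takes the values
$$
\mp\frac1{2h}\int_I\big(u(t+h)-u(t)\big)\,dt .
$$
Summing over these intervals, and then using (4) and Fubini's theorem, we get
$$
\begin{aligned}
\|d_n\|_{L^1(Y)}
&\le\int_0^{T-h}\|u(t+h)-u(t)\|_Y\,dt\\
&\le\|f\|_{L^1(Y)}\int_{\mathbb R}|g_\gamma(t+h)-g_\gamma(t)|\,dt
\;\le\; Ch_n^\gamma .
\end{aligned}
\tag{5}
$$
Indeed, $g_\gamma$ decreases to zero on $(0,\infty)$, so the last integral equals $2\int_0^hg_\gamma=2h^\gamma/\Gamma(1+\gamma)$.

**Step 3. The geometric series.** By (3) and (5),
$$
\|d_n\|_{L^p(Y)}^p
\le\|d_n\|_{L^\infty(Y)}^{p-1}\,\|d_n\|_{L^1(Y)}
\le Ch_n^{-\gamma(p-1)/p+\gamma}
=Ch_n^{\gamma/p}.
$$
For each fixed $u$ we have $E_nu\to u$ in $L^p(Y)$, because the $E_n$ are contractions and the convergence is clear on the dense subspace $C([0,T];Y)$. Therefore
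$$
\|u-E_nu\|_{L^p(Y)}\le\sum_{j>n}\|d_j\|_{L^p(Y)}\le C\,2^{-n\gamma/p^2}.
\tag{6}
$$

**Step 4. Conclusion.** For each $\varepsilon>0$ there is $K_\varepsilon$ such that
$$
\|x\|_B\le\varepsilon\|x\|_M+K_\varepsilon\|x\|_Y\qquad(x\in M).
\tag{7}
$$
Otherwise there are $x_j$ with $1=\|x_j\|_B>\varepsilon\|x_j\|_M+j\|x_j\|_Y$. A subsequence then converges to a unit vector in $B$ and to zero in $Y$, which is impossible.

By (2), (6) and (7),
$$
\sup_{u\in W}\|u-E_nu\|_{L^p(B)}\le C\varepsilon+CK_\varepsilon2^{-n\gamma/p^2}.
$$
The right side is as small as we wish if we choose first $\varepsilon$ and then $n$. For fixed $n$, the set $E_nW$ is totally bounded in $L^p(B)$: each member is determined by $2^n$ values in a fixed ball of $M$, and that ball is relatively compact in $B$. Hence $W$ is totally bounded in the Banach space $L^p(B)$, and so is relatively compact. ∎

**Proof of Theorem A.** The space $L^r(Y)$ embeds continuously in $L^1(Y)$, so Theorem 1 applies. ∎

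**Proof of Theorem B.** By Theorem 1 with exponent $r_1$, every sequence in $W$ has a subsequence that is Cauchy in $L^{r_1}(B)$, hence in $L^1(B)$. Define $\theta\in(0,1]$ by $1/p=\theta+(1-\theta)/p_1$. Hölder's inequality
$$
\|u-v\|_{L^p(B)}\le\|u-v\|_{L^1(B)}^{\theta}\,\|u-v\|_{L^{p_1}(B)}^{1-\theta}
$$
shows that the subsequence is Cauchy in $L^p(B)$. ∎

## 4. The role of the exponent restriction

This section is not needed for the theorems above. The argument of Li and Liu also proves Theorem A when the bound on $[u]_p$ is weakened to a bound in $L^p(M)$. The dyadic proof gives that version too, so nothing is lost by changing method. For that version the restriction on $r$ is sharp.

**Proposition 2.** *Let $1\le p,r<\infty$. Suppose that $\|u\|_{L^p(M)}$ and $\|D_c^\gamma u\|_{L^r(Y)}$ are bounded on $W$.*

*(a) If $r>p/(1+p\gamma)$, then $W$ is relatively compact in $L^p(B)$.*

*(b) If $r\le p/(1+p\gamma)$, this conclusion can fail, even for $M=B=Y=\mathbb R$.*

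*Proof.* (a) Replacing $r$ by $\min(r,p)$, we may assume $r\le p$. By Jensen's inequality and Minkowski's integral inequality, (5) holds with $L^r$ norms:
$$
\|d_n\|_{L^r(Y)}
\le\|u(\cdot+h_n)-u\|_{L^r((0,T-h_n);Y)}
\le \frac{2h_n^\gamma}{\Gamma(1+\gamma)}\|f\|_{L^r(Y)}.
$$
Since $d_n$ is constant on intervals of length $h_n$, the inequality $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^r}$ gives
$$
\|d_n\|_{L^p(Y)}\le h_n^{1/p-1/r}\|d_n\|_{L^r(Y)}\le Ch_n^{\gamma+1/p-1/r}.
$$
The last exponent is positive exactly when $r>p/(1+p\gamma)$. Sum the series as in (6) and apply Step 4. The bound in $L^p(M)$ suffices for that step, since it bounds the values of $E_nu$ in $M$ for each fixed $n$.

(b) Take $0\ne\phi\in C_c^\infty(0,1)$ and put $F=g_{1-\gamma}*\phi'$. The function $F$ is bounded, and integration by parts gives $F(t)=O(t^{-1-\gamma})$ as $t\to\infty$. Thus $F\in L^r(0,\infty)$.

For $0<\delta<T$ let $u_\delta(t)=\delta^{-1/p}\phi(t/\delta)$. By Fubini's theorem and integration by parts, (1) holds with initial value zero and
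$$
D_c^\gamma u_\delta=g_{1-\gamma}*u_\delta'=\delta^{-1/p-\gamma}F(\cdot/\delta).
$$
The $L^r$ norm of this function is at most $\delta^{1/r-1/p-\gamma}\|F\|_{L^r(0,\infty)}$, which is bounded because the exponent is nonnegative. On the other hand, $\|u_\delta\|_{L^p}=\|\phi\|_{L^p}>0$, while $u_\delta\to0$ pointwise as $\delta\to0$. So no sequence $u_{\delta_j}$ with $\delta_j\to0$ converges in $L^p$. ∎

The range in (b) is nonempty exactly when $p(1-\gamma)\ge1$, for example when $p=2$ and $\gamma\le\frac12$. For these parameters, no argument that uses $[u]_p$ only to bound $\|u\|_{L^p(M)}$ can prove Theorem 1.
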